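\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\vb}{\boldsymbol{\beta}}
\newcommand{\vk}{\boldsymbol{\kappa}}
\newcommand{\ve}{\boldsymbol{\eta}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Next-to-next-to-leading order spin-orbit Hamiltonian\\
for $n$ self-gravitating compact objects in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conservative spin-orbit Hamiltonian of an arbitrary number of compact
objects is derived at next-to-next-to-leading post-Newtonian order (3.5PN for
rapid rotation). For more than two objects only the next-to-leading order was
available. The Hamiltonian is finite in dimensional regularization, and all its
integrals are reduced to derivatives of elementary functions. The three-body
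terms are rational in the distances. The four-body terms contain in addition one
angle of the tetrahedron formed by the objects. For a binary in its
center-of-mass frame we recover the Hamiltonian of Hartung and Steinhoff, up to
an explicit canonical transformation.
\end{abstract}

\section{Introduction}

In this paper the next-to-next-to-leading order (NNLO) spin-orbit Hamiltonian of
Hartung and Steinhoff \cite{HS11} is extended from two compact objects to any
number $n$ of them. At this order up to four objects interact at a time, and we
evaluate all resulting integrals. For binaries the leading order can be found in
\cite{BO} and the next-to-leading order (NLO) in \cite{TOO,FBB,DJS08}. The NNLO
result \cite{HS11,HSS13} was confirmed in \cite{MBFB,LS}. The following order is
complete \cite{AKKSV,KLY,MMPS}, and the one after it is known up to one
coefficient \cite{Khalil}. For $n>2$ the spin-orbit Hamiltonian has been known
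only at NLO \cite{HS10,WT}. Without spin, the 2PN Hamiltonian for three objects
was given in \cite{S87}. For four or more objects it was brought into closed form
only recently, by Heinze, Sch\"afer, and Br\"ugmann \cite{HSB}.

Following \cite{DJS08}, we obtain the Hamiltonian from the parallel transport of
the spins in the metric of nonspinning objects. We use maximal slicing and the
Dirac gauge \cite{BGGN}, together with dimensional regularization \cite{DJS01}.
An unintegrated NNLO density in the Arnowitt--Deser--Misner (ADM) gauge was given
in \cite{HSS13} and integrated there for binaries. The new step is the
integration for $n>2$. The tetrahedron angle that appears was discovered in
\cite{HSB}, in the evaluation of one scalar four-point integral. The spin-orbit
interaction also needs pseudoscalar and axial-vector integrals. We obtain these,
and the scalar one, by a different method.

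Our result does not raise the order known for binaries. Together with the 2PN
orbital Hamiltonian \cite{HSB}, it determines the NNLO spin precession in any
$n$-body system. It is stated through derivatives of explicit functions, and we
do not print its very long expansion into monomials. All calculations were done
by hand.

Sect.~\ref{sec:outline} derives the precession vector and the field equations,
and Sect.~\ref{sec:int} evaluates the integrals. The Hamiltonian is given in
Sect.~\ref{sec:result} and checked in Sect.~\ref{sec:check}.

We set $G=c=1$. Object $a$ has mass $m_a$ and canonical position, momentum, and
spin $\vc z_a$, $\vc P_a$, $\vc S_a$. We write $\vc v_a=\vc P_a/m_a$,
$\vc z_{ab}=\vc z_a-\vc z_b=r_{ab}\vc n_{ab}$, $s_{abc}=r_{ab}+r_{bc}+r_{ca}$,
$r_a=|\vc x-\vc z_a|$, and $\phi_a=1/r_a$. Scalar products are denoted by
$(\vc a\vc b)$, and for tensors $A\cdot B=A_{ij}B_{ij}$ and
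$\vc aA\vc b=a_iA_{ij}b_j$. Further,
\[
 \av f=-\frac1{4\pi}\int d^3x\,f\,,\qquad
 (\LL\vc X)_{ij}=\partial_iX_j+\partial_jX_i-\tfrac23\delta_{ij}\partial_kX_k\,,
\]
so that $\Delta^{-1}f(\vc z_a)=\av{\phi_af}$. With
$\perp_{ij}=\delta_{ij}-\partial_i\partial_j\Delta^{-1}$, the transverse-traceless
(TT) projector is $\Lambda A={\perp}A{\perp}-\frac12{\perp}\,({\perp}\cdot A)$.
It always acts on the symmetric part of $A$.

\section{Outline of the calculation}\label{sec:outline}

The metric has lapse $N$, shift $\vb$, and spatial part
$\psi^4\tilde\gamma_{ij}$, with $\det\tilde\gamma=1$ and
$\tilde\gamma^{ij}=\delta_{ij}-h_{ij}$. The gauge conditions are $K=0$ and
$\partial_jh_{ij}=0$. Put $\chi=N\psi$ and $w=\psi^7/\chi$. Then $\psi-1$ and
$\chi-1$ are of order $c^{-2}$, $\vb$ is of order $c^{-3}$, and $h$ and
$\chi\psi-1$ are of order $c^{-4}$. The field $h$ is TT up to terms of order
$c^{-8}$. The gauge differs from the ADM one only from 3PN on, so $\vc z_a$ and
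$\vc P_a$ are the variables of the 2PN ADM Hamiltonian. Radiation reaction is
left out.

\subsection{Precession vector}

To linear order in spin, and in canonical variables, an object has the Hamiltonian
\[
 NE-(\vb\vc P)+(\boldsymbol\Omega\vc S)\,,\qquad
 E=\big(m^2+\psi^{-4}\tilde\gamma^{ij}P_iP_j\big)^{1/2}.
\]
Here $\boldsymbol\Omega$ is the angular velocity of a parallel-transported spin
\cite{BRB,SS09}. The last term is a first-order perturbation of an action that
is stationary in the fields. Therefore
$H_{\rm SO}=\sum_a(\boldsymbol\Omega_a\vc S_a)$, with $\boldsymbol\Omega_a$
evaluated in the regularized metric of the nonspinning system \cite{DJS08}. Total
time derivatives may be dropped, and other time derivatives may be eliminated
with the equations of motion. Both steps only redefine the variables \cite{DS91}.

We use the normal of the slices and the triad
$e_i=\psi^{-2}(\delta_{ij}-\frac12h_{ij})\partial_j$. Let $\bar{\vc P}$ be the
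triad components of $\vc P$. The frame components of a transported vector obey
$\dot X^0=(\vc F\vc X)$ and $\dot{\vc X}=\vc FX^0+\vc R\times\vc X$. To the
required order the connection gives
\begin{align*}
 F_i&=-e_i(N)+\frac1{2E}(\LL\vb-\dot h)_{ij}\bar P_j\,,\\
 R_i&=\epsilon_{ijk}\Big[-\frac12\partial_j\beta_k+\frac14h_{jl}(\LL\vb)_{lk}
 +\frac{2N}{E}\bar P_j\,e_k(\ln\psi)-\frac{N}{2\psi^4E}P_l\,\partial_jh_{kl}\Big].
\end{align*}
Boosting to the rest frame adds the Wigner rotation, so
$\boldsymbol\Omega=\vc R+\bar{\vc P}\times\vc F/(E+m)$. With
$\lambda=Nm/(\psi^4E)$ this reads
\begin{align}
 \Omega_i={}&\epsilon_{ijk}\Big[-\frac12\partial_j\beta_k
 -\frac\lambda2v_l\,\partial_jh_{kl}+\frac14h_{jl}(\LL\vb)_{lk}\Big]
 +\frac{[\vc P\times(\LL\vb-\dot h)\vc P]_i}{2\psi^4E(E+m)}\nonumber\\
 &+\psi^{-5}\big(\delta_{ij}+\tfrac12h_{ij}\big)\Big[\vc P\times
 \Big\{\Big(\frac2E+\frac1{E+m}\Big)N\nabla\psi-\frac{\nabla\chi}{E+m}\Big\}\Big]_j\,.
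 \label{Omega}
\end{align}
At NNLO we thus need $\psi$, $\chi$, and $h$ through $c^{-6}$, and
$\nabla\times\vb$ through $c^{-7}$.

\subsection{Field equations}

In our gauge the field Lagrangian is
\[
 16\pi L=\int d^3x\,\Big[\chi\psi\tilde R+8\tilde\gamma^{ij}\partial_i\chi\partial_j\psi
 +\frac w4\big|\mathcal L_\beta\tilde\gamma-\tfrac23\tilde\gamma\,\partial_k\beta_k
 -\partial_t\tilde\gamma\big|^2_{\tilde\gamma}\Big].
\]
The term $\tilde R$ starts at second order in $h$, so its factor $\chi\psi$ can be
dropped. The part of the last term that is linear in $h$ and free of time
derivatives is
$\frac12(\LL\vb)_{ij}\beta_k\partial_kh_{ij}+h_{kj}(\LL\vb)_{ij}\partial_{[i}\beta_{k]}$.
After integration by parts we get, through $c^{-10}$,
\begin{gather}
 16\pi L=\int d^3x\,\Big[8(\delta_{ij}-h_{ij})\partial_i\chi\partial_j\psi
 -\frac14(\partial_kh_{ij})^2+\frac w4(\LL\vb-\dot h)^2+\frac12C(h;\vb,\vb)\Big],
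 \label{L}\\
 C(h;\vc X,\vc Y)=h_{ij}(\partial_kX_i\partial_kY_j-\partial_iX_k\partial_jY_k)
 +\partial_kh_{ij}(X_k\partial_iY_j+Y_k\partial_iX_j)\,.\nonumber
\end{gather}
Adding the matter terms and varying gives the leading fields
\begin{gather}
 U=\sum_bm_b\phi_b\,,\qquad
 \vb^{0}=\sum_b\big[-4\vc P_b\phi_b+\tfrac12\nabla(\vc P_b\nabla)r_b\big]\,,\qquad
 B=\LL\vb^{0},\nonumber\\
 h=h^{\rm kin}+h^{\rm st},\qquad
 h^{\rm kin}=4\Lambda\sum_bm_b\vc v_b\vc v_b\phi_b\,,\qquad
 h^{\rm st}=-4\Lambda\Delta^{-1}(\nabla U\nabla U)\,.\label{fields}
\end{gather}
The scalar equations through $c^{-6}$ are
\begin{align}
 \Delta\psi&=-2\pi\sum_b\mu_b\delta_b+\tfrac12h_{ij}\partial_i\partial_jU-\tfrac1{32}B\cdot B\,,
 &\mu_b&=\frac{E_b}{\psi_b}\,,\nonumber\\
 \Delta\chi&=2\pi\sum_b\bar\mu_b\delta_b-\tfrac12h_{ij}\partial_i\partial_jU+\tfrac7{32}B\cdot B\,,
 &\bar\mu_b&=\frac{\chi_b}{\psi_b^2}\Big(E_b+\frac{2\vc P_b^2}{\psi_b^4E_b}\Big).
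 \label{scalar}
\end{align}
The equations for $\vb$ and $h$ state that, for any vector field $\vc X$ and any
TT field $\tau$,
\begin{gather}
 \tfrac18\av{w(\LL\vb-\dot h)\cdot\LL\vc X}+\tfrac14\av{C(h;\vc X,\vb^0)}
 =\sum_b(\vc P_b\vc X(\vc z_b))\,,\label{shift}\\
 \av{\tau\cdot\Delta h}=4\sum_b\lambda_bm_b\,\vc v_b\tau(\vc z_b)\vc v_b
 +16\av{\tau_{ij}\partial_i\chi\partial_j\psi}-\av{\tau\cdot\dot\Pi}
 -\av{C(\tau;\vb^0,\vb^0)}\,,\label{wave}
\end{gather}
where $\Pi=4\Lambda(UB)-\dot h$. Through $c^{-5}$, Eq.~\eqref{shift} says that
$w(\LL\vb-\dot h)-B$ is TT. Since $w=1+4U+\dots$, this tensor equals $\Pi$, and
\begin{equation}
 \LL\vb-\dot h=B-4UB+\Pi+O(c^{-7})\,.\label{K}
\end{equation}

The highest orders of $\vb$ and $h$ need not be solved for. For the spin of object
$a$ define
\begin{equation}
 \vs=2\vc S_a\times\nabla\phi_a\,,\qquad\Sigma=\LL\vs\,,\qquad
 \tau=\tfrac14\Lambda(\vc v_a\vs)\,.\label{spinfields}
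\end{equation}
Integration by parts shows that, at $\vc z_a$,
\begin{gather}
 \tfrac12(\vc S_a\,\nabla\times\vb)=\tfrac18\av{\LL\vb\cdot\Sigma}\,,\qquad
 -\tfrac12\epsilon_{ijk}S_{ai}v_{al}\,\partial_jh_{kl}=\av{\tau\cdot\Delta h}\,,\nonumber\\
 (\vc S_a\,\vc v_a\times\nabla)\Delta^{-1}f=\tfrac12\av{(\vc v_a\vs)f}\,.\label{recip}
\end{gather}
The first two expressions are supplied by \eqref{shift} with $\vc X=\vs$, and by
\eqref{wave}.

\section{Integrals}\label{sec:int}

Every field of a single object is a sum of derivatives of the functions
$u_l(r_a)=r_a^{2l-1}/(2l)!$, which obey $\Delta u_{l+1}=u_l$. We call such a field
a \emph{leg}. The Poisson kernel of a field evaluated at an object counts as a
leg too. Integrals with two, three, and four legs occur. Those with two legs are
given by $\av{u_l(r_a)u_m(r_b)}=u_{l+m+1}(r_{ab})$.

\subsection{Legs on the same object}\label{sec:reg}

We show that no integral has a pole in the spatial dimension $d$ at $d=3$. This
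justifies the three-dimensional coefficients used above. An integral with all legs
on one object has no scale and vanishes. Two further cases remain.

\emph{Exactly two legs coincide.} Separate them by a vector $\vc y$. As a function
of these two points, the integral is the kernel of a product of operators. Each
factor is a derivative, an inverse power of $\Delta$, or multiplication by a
function that is smooth near the object. At large momentum $\vc k$, the symbol of
such a product expands into polynomials divided by powers of $\vc k^2$. The
integral is therefore a smooth function of $\vc y$ plus terms
$|\vc y|^{2l-d}\times\text{polynomial}$, with integer $l$. Their coefficients
contain $\Gamma(d/2-l)$ and are regular at $d=3$, and so is the smooth part.
Dimensional regularization keeps only the smooth part at $\vc y=0$. At $d=3$, the
other terms of degree zero are odd in $\vc y$. This gives the rule
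\begin{equation}
 \text{differentiate, put $\vc y=\varepsilon\vc n$, take the coefficient of
 $\varepsilon^0$, and average over $\pm\vc n$.}\label{rule}
\end{equation}

\emph{Four legs lie on two objects.} In momentum space this is a two-loop
integral. By dimensional analysis it equals $c(d)S_{ij}v_iq_j(\vc q^2)^{d-3}$,
where $\vc q$ is the transferred momentum. One-loop subintegrals with integer
exponents are finite at $d=3$, so $c(d)$ has at most a simple pole. The Fourier
transform of $(\vc q^2)^{d-3}$ vanishes at $d=3$ for $r_{12}\neq0$. The result is
thus finite and depends only on the residue. The integrals converge at large
distances, so this residue is ultraviolet.

Two-body terms are conveniently computed as follows. The scalar one-loop integral
with exponents $\alpha,\alpha'$ contains the factor
$1/[\Gamma(\alpha)\Gamma(\alpha')\Gamma(d-\alpha-\alpha')]$. For integer exponents
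and $d=3$, only $\alpha=\alpha'=1$ survives. Hence
\begin{equation}
 [F(\nabla)\phi_a]\,[F'(\nabla)\phi_a]=\overline{F(\vc k)F'(\vc l)}\;\phi_a^2\,,
 \qquad\vc k+\vc l=\nabla\,.\label{bubble}
\end{equation}
The bar means that we average over rotations about $\vc k+\vc l$ and take the
constant term in $\vc k^2$ and $\vc l^2$. For two legs on each object, we expand
the two-loop integrand to first order in $\vc q$ and average over rotations of the
loop momenta. By the same argument, only the coefficient of
$[\vc k^2\vc l^2(\vc k+\vc l)^2]^{-1}$ contributes to the residue. It acts on
$r_{12}^{-3}$ with $\vc q=\nabla_1$, as the example $\phi^3$ shows.

\subsection{Three legs}\label{sec:three}

These integrals are derivatives of
$Y_{l_1l_2l_3}=\av{u_{l_1}(r_1)u_{l_2}(r_2)u_{l_3}(r_3)}$. Let $\ell=l_1+l_2+l_3$.
Divergences at large $\vc x$ only add polynomials of degree at most $2\ell$ in the
positions. Modulo polynomials, $Y_{000}=\ln s_{123}$ (see, e.g., \cite{JS98}), and
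\begin{gather}
 Y_{l_1+1,l_2,l_3}=\frac{\vc K^2\,Y_{l_1l_2l_3}}{(2l_1+1)(2l_1+2)(2\ell+2)(2\ell+3)}
 \quad\text{at }\vc z_1=0\,,\label{Y}\\
 \vc K=\sum_{i=1}^3\big[2\vc z_i(\vc z_i\nabla_i)-\vc z_i^2\nabla_i+(1-2l_i)\vc z_i\big].
 \nonumber
\end{gather}
To prove this, let $f$ be the integrand and
$\vc K_x=2\vc x(\vc x\nabla)-\vc x^2\nabla$. Direct differentiation gives
$\vc Kf=-\vc K_xf+(2\ell-3)\vc xf$. Integrating by parts, we find
$\vc K\av f=(2\ell+3)\av{\vc xf}$ and
$\vc K\cdot\av{\vc xf}=(2\ell+2)\av{\vc x^2f}$. Finally
$r^2u_l=(2l+1)(2l+2)u_{l+1}$.

Thus $Y$ is a polynomial of degree $2\ell$ times $\ln s_{123}$, plus a rational
function of the distances. All three-leg integrals below have negative degree in
the positions, so they carry more than $2\ell$ derivatives. The logarithm and the
polynomial ambiguity both drop out.

\subsection{Four legs}\label{sec:four}

Take distinct points $\vc z_0,\dots,\vc z_3$ and put $\vc k_m=-\nabla_m$ and
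$\Delta_m=\vc k_m^2$. Define
\begin{gather*}
 \vc j=\vc k_2+\vc k_3=-\vc k_0-\vc k_1\,,\qquad
 \vk=\tfrac12(\vc k_0-\vc k_1)\,,\qquad\ve=\tfrac12(\vc k_2-\vc k_3)\,,\\
 J=\vc j^2,\qquad\xi=(\vk\ve)\,,\qquad T=(\vc j\,\vk\times\ve)\,,\\
 X=\av{\phi_0\phi_1\phi_2\phi_3}\,,\qquad
 I=J^{-1}X=\av{\phi_0\phi_1\ln(r_2+r_3+r_{23})}\,.
\end{gather*}
The function $I$ will only appear with enough derivatives to converge. We have
\begin{align}
 (\vc j\vk)&=\tfrac12(\Delta_1-\Delta_0)\,,&
 \vk^2&=\tfrac12(\Delta_0+\Delta_1)-\tfrac14J\,,\nonumber\\
 (\vc j\ve)&=\tfrac12(\Delta_2-\Delta_3)\,,&
 \ve^2&=\tfrac12(\Delta_2+\Delta_3)-\tfrac14J\,.\label{gram}
\end{align}
A factor $\Delta_m$ turns a leg into a delta function. We call such terms
\emph{contact terms}. They are elementary:
\begin{equation}
 \Delta_0X=\frac1{r_{01}r_{02}r_{03}}\,,\qquad
 \Delta_0I=\frac{\ln s_{023}}{r_{01}}\,,\qquad
 \Delta_2J^{-l-1}X=\frac{Y_{l00}(\vc z_2,\vc z_0,\vc z_1)}{r_{23}}\,,\label{contact}
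\end{equation}
and likewise for the other legs. An extra factor $\Delta_m^{-1}$ replaces $\phi_m$
by $u_1(r_m)$. The sign $\equiv$ denotes equality up to contact terms. These are
recovered by keeping the $\Delta_m$ in \eqref{gram}. We need no closed form for
$X$ or $I$ themselves, but only for the following four kinds of derivatives.

\paragraph{(i) Scalar and vector products.}
With $\Theta=r_{01}r_{23}+r_{02}r_{13}+r_{03}r_{12}$,
\begin{equation}
 (\vc k_0\vc k_1)X=-\frac{(\vc n_{02}\vc n_{12})+(\vc n_{03}\vc n_{13})}{r_{01}\Theta}\,,\qquad
 \vc k_0\times\vc k_1\,X=-\frac{\vc n_{02}\times\vc n_{12}+\vc n_{03}\times\vc n_{13}}{r_{01}\Theta}\,,
 \label{star}
\end{equation}
and likewise for the other pairs. For the proof, let a hat denote contraction with
the Pauli matrices. Differentiation gives
\begin{equation}
 \hat k_0\hat k_1\ln s_{012}=-\frac{1+\hat n_{02}\hat n_{12}}{r_{01}s_{012}}\,.\label{pauli}
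\end{equation}
Put $\vc z_3=0$ and invert, $\vc x'=\vc x/\vc x^2$. Then $r_m=|\vc x||\vc z_m|r_m'$
and $\hat x-\hat z=-\hat z(\hat x'-\hat z')\hat x=-\hat x(\hat x'-\hat z')\hat z$.
All powers of $|\vc x|$ cancel against the Jacobian, leaving
\[
 \hat k_0\hat k_1X=\frac{\hat z_0\,[\hat k_0\hat k_1\ln s_{012}]'\,\hat z_1}
 {|\vc z_0|^3|\vc z_1|^3|\vc z_2|}\,.
\]
Inserting \eqref{pauli} and $s'_{012}=\Theta/(|\vc z_0||\vc z_1||\vc z_2|)$ yields
\eqref{star}.

\paragraph{(ii) The pseudoscalar.}
Write $a_i=r_{0i}$ and $(b_1,b_2,b_3)=(r_{23},r_{13},r_{12})$. Let $s_m$ be the
perimeter of the face opposite to $\vc z_m$, and put
\begin{gather*}
 V=(\vc z_{01}\,\vc z_{02}\times\vc z_{03})\,,\qquad\Phi=\arctan(V/D)\,,\\
 2D=b_1b_2b_3+\sum_ib_ia_i^2+s_0\,(a_1a_2+a_2a_3+a_3a_1+\Theta)\,.
\end{gather*}
Up to its sign, $\Phi$ is the angle of \cite{HSB}. We use from Eqs.~(14) and (15)
of that paper that $D$ is symmetric in the four points and that
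$D^2+V^2=\frac12\Theta s_0s_1s_2s_3$. We claim that
\begin{equation}
 TI=\frac{\Phi}{r_{01}r_{23}}\,.\label{Phi}
\end{equation}
Let $\delta=(\vc z_{01}\nabla_0)$. Then $\delta V=V$, $\delta a_1=a_1$, and
$\delta a_2=s_3(a_1+a_2-b_3)/(2a_2)-a_1$, and similarly for $a_3$. It follows that
\[
 D-\delta D=\frac{s_0s_2s_3(\Theta-a_1s_1)}{4a_2a_3}\,,\qquad
 \delta\Phi=\frac V{2a_2a_3}\Big(\frac1{s_1}-\frac{a_1}\Theta\Big).
\]
This and its cyclic permutations determine the gradient, and hence the Laplacian:
\begin{equation}
 \nabla_0\Phi=\frac12\sum_{\rm cyclic}\vc n_{02}\times\vc n_{03}
 \Big(\frac1{s_1}-\frac{a_1}\Theta\Big),\qquad
 \Delta_0\Phi=-\frac V{a_1a_2a_3\Theta}\,.\label{grad}
\end{equation}
Therefore $\Delta_0(\Phi/a_1)=-V/(a_1^3a_2a_3s_1)$. On the other hand
$T=-(\vc k_1\,\vc k_2\times\vc k_3)$, so \eqref{contact} and \eqref{pauli} give
$\Delta_0TI=-V/(a_1^3a_2a_3b_1s_1)$. The difference of the two sides of
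\eqref{Phi} is thus harmonic in $\vc z_0$ away from the other three points. It is
$o(1/a_i)$ near them and vanishes at infinity. Hence it is zero.

\paragraph{(iii) Two axial vectors.}
For any vector $\vc u$, Cramer's rule states that
\begin{equation}
 T\vc u=(\vc u\vc j)\,\vk\times\ve+(\vc u\vk)\,\ve\times\vc j+(\vc u\ve)\,\vc j\times\vk\,.
 \label{cramer}
\end{equation}
Choosing $\vc u=\vk$ and $\vc u=\ve$, and using \eqref{gram}, gives
\begin{equation}
 \xi\,\vc j\times\vk\,I\equiv\vk\,TI+\tfrac14\ve\times\vc j\,X\,,\qquad
 \xi\,\ve\times\vc j\,I\equiv\ve\,TI+\tfrac14\vc j\times\vk\,X\,.\label{axial}
\end{equation}
The right-hand sides are known from (i) and (ii).

\paragraph{(iv) The functions $\xi^2I$ and $\xi\,\vk\times\ve\,I$.}
Their gradients with respect to $\vc j$ are already known. From
$T\,\vk\times\ve\equiv(\vk\times\ve)^2\,\vc j$ and from \eqref{cramer} we get
\begin{align}
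 \vc j\,\xi^2I&\equiv-\vk\times\ve\;TI+\tfrac1{16}\vc j\,JX\,,\nonumber\\
 (\vc u\vc j)\,\xi\,\vk\times\ve\,I&=\vc u\,\xi\,TI-(\vc u\vk)\,\xi\,\ve\times\vc j\,I
 -(\vc u\ve)\,\xi\,\vc j\times\vk\,I\,.\label{jgrad}
\end{align}
The functions themselves follow without any integration. In the next formulas,
explicit position vectors stand to the left of the derivatives. Inserting
$\vc k_m\phi_m=-(\vc x-\vc z_m)/r_m^3$ verifies that
\[
 \big[(\vc z_{01}\vc k_0)\vc k_1+(\vc z_{01}\vc k_1)\vc k_0
 -\vc z_{01}(\vc k_0\vc k_1)+2\vk\big]\phi_0\phi_1=0\,.
\]
(Two-point identities of this type are known from the Yangian symmetry of Feynman
integrals; see \cite{LPSW}.) Use as coordinates $\vc z_{01}$, $\vc z_{23}$, and
$\vc Z=\frac12(\vc z_0+\vc z_1-\vc z_2-\vc z_3)$. The corresponding gradients are
$-\vk$, $-\ve$, and $\vc j$. Contracted with $\ve$, the identity becomes
\[
 [1-(\vc z_{01}\vk)]\,\xi I=
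 \big[\tfrac12(\vc z_{01}\ve)(\vc k_0\vc k_1)-\tfrac14(\vc z_{01}\vc j)(\vc j\ve)\big]I
 =:W\,.
\]
The other pair gives $[1-(\vc z_{23}\ve)]\,\xi I=W'$, where $W'$ is $W$ with the two
pairs interchanged. Since $\xi I$ is homogeneous of degree $-1$, Euler's relation
now yields
\begin{equation}
 \xi I=(\vc Z\vc j)\,\xi I+W+W',\qquad
 W+W'\equiv\tfrac14\big[(\vc z_{01}\ve)+(\vc z_{23}\vk)\big]X\,.\label{euler}
\end{equation}
Apply $\xi$ and $\vk\times\ve$, which commute with $\vc Z$. The result is
\begin{align}
 \xi^2I&\equiv(\vc Z\vc j)\,\xi^2I
 +\tfrac14\big[(\vc z_{01}\ve)+(\vc z_{23}\vk)\big]\xi X-\tfrac14(\vk^2+\ve^2)X\,,\nonumber\\
 \xi\,\vk\times\ve\,I&\equiv(\vc Z\vc j)\,\xi\,\vk\times\ve\,I
 +\tfrac14\big[(\v c z_{01}\ve)+(\vc z_{23}\vk)\big]\vk\times\ve\,X\,.\label{masters}
\end{align}
Everything on the right is given by \eqref{star}, \eqref{Phi}, \eqref{axial}, and
\eqref{jgrad}. In all contact terms of (iii) and (iv) the logarithm in
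\eqref{contact} is differentiated.

\section{Result}\label{sec:result}

We insert \eqref{scalar}--\eqref{recip} into \eqref{Omega} and use
$w=1+\frac12\sum_b(7\mu_b+\bar\mu_b)\phi_b+\frac{29}4U^2+O(c^{-6})$. From now on
$h$ denotes the leading field \eqref{fields}, and
\[
 \psi=1+\tfrac12\sum_b\mu_b\phi_b\,,\qquad\chi=1-\tfrac12\sum_b\bar\mu_b\phi_b\,,\qquad
 N=\chi/\psi\,,\qquad E_a=(m_a^2+\psi_a^{-4}\vc P_a^2)^{1/2}.
\]
The charges $\mu_b$, $\bar\mu_b$ follow from two iterations of their definitions
in \eqref{scalar}, with self-fields omitted. The spin-orbit Hamiltonian of $n$
objects through NNLO is
\begin{equation}
 \boxed{\;H_{\rm SO}=\sum_a\Big[-\sum_{b\ne a}(\vc P_b\vs(\vc z_b))+H_1+\dots+H_{10}\Big]\;}
 \label{H}
\end{equation}
where $\vs$, $\Sigma$, $\tau$ are the fields \eqref{spinfields} of object $a$, and
\begin{align*}
 H_1&=\psi^{-5}\Big(\vc S_a\,\vc P_a\times\Big\{\Big(\frac2{E_a}+\frac1{E_a+m_a}\Big)N\nabla\psi
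 -\frac{\nabla\chi}{E_a+m_a}\Big\}\Big),\\
 H_2&=\frac{(\vc S_a\,\vc P_a\times[(1-4U)B+\Pi]\vc P_a)}{2\psi^4E_a(E_a+m_a)}\,,\\
 H_3&=\tfrac34\,\vc S_ah(\vc v_a\times\nabla U)+\tfrac14\epsilon_{ijk}S_{ai}h_{jl}B_{lk}\,,\\
 H_4&=4\lambda_a\sum_{b\ne a}\lambda_bm_b\,\vc v_b\tau(\vc z_b)\vc v_b
 +16\lambda_a\av{\tau_{ij}\partial_i\chi\partial_j\psi}\,,\\
 H_5&=\av{\dot\tau\cdot\Pi}\,,\qquad
 H_6=-\av{C(\tau;\vb^0,\vb^0)}\,,\qquad
 H_7=-\tfrac3{32}\av{(\vc v_a\vs)\,B\cdot B}\,,\\
 H_8&=\tfrac1{16}\sum_b(7\mu_b+\bar\mu_b)\av{\phi_b\,B\cdot\Sigma}\,,\qquad
 H_9=Q[h^{\rm kin}]\,,\\
 H_{10}&=Q[h^{\rm st}]+2\av{U\Sigma\cdot\Lambda(UB)}-\tfrac{35}{32}\av{U^2B\cdot\Sigma}\,,\\
 Q[h]&=\tfrac34\av{(\vc v_a\vs)h_{ij}\partial_i\partial_jU}
 +\tfrac14\av{C(h;\vs,\vb^0)}-\tfrac12\av{U\,\dot h\cdot\Sigma}\,.
\end{align*}
In $H_1$, $H_2$, $H_3$ the fields are taken at $\vc z_a$. Dots are Newtonian time
derivatives at fixed spin, and a total time derivative was dropped in $H_5$. The
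sum is to be truncated at relative order $c^{-4}$. The variables obey
$\{z_a^i,P_{aj}\}=\delta_{ij}$ and $\{S_{ai},S_{aj}\}=\epsilon_{ijk}S_{ak}$.

The terms $H_1,\dots,H_9$ have at most three legs. (In $H_5$, move $\Lambda$ and
$\Delta^{-1}$ onto $\dot\tau$.) They are therefore given by \eqref{Y} and
\eqref{rule}. It remains to evaluate $H_{10}$.

\paragraph{Three and four objects.}
Let leg $0$ carry the spin, so that $\vs=2\vc S_a\times\vc k_0$. A leg of $\vb^0$ is
the operator $m[-4\vc v+\vc k(\vc k\vc v)/\vc k^2]$ acting on $\phi$. A pair of legs
of $h^{\rm st}$ gives $\bar h=4\Lambda(\ve\ve)/J$, where now
${\perp}=1-\vc j\vc j/J$. Then
\[
 H_{10}=\sum_{b,c,e}m_bm_cm_e\,\mathcal MX\,,\qquad
 (\vc z_0,\vc z_1,\vc z_2,\vc z_3)=(\vc z_a,\vc z_b,\vc z_c,\vc z_e)\,.
\]
The sum runs over all ordered triples, and
\begin{align}
 \mathcal M={}&\big[\tfrac34(\vs\vc v_0)-(\vs\vc v_1)\big]\vc k_0\bar h\vc k_0
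 -(\vc k_0\vc k_1)\,\vs\bar h\vc v_1+(\vs\vc j)\,\vc k_0\bar h\vc v_1
 +\big[2(\vc k_2\vc v_2)-(\vc j\vc v_1)\big]\vc k_0\bar h\vs\nonumber\\
 &-32\,\vc k_0\Lambda(\ve\vc v_2)\vs
 +\tfrac{35}4\big[(\vc k_0\vc k_1)(\vs\vc v_1)-(\vc k_0\vc v_1)(\vs\vc j)\big]\nonumber\\
 &+\Big[\frac{2(\vc k_2\vc v_2)}{\Delta_2}J-\frac{(\vc k_1\vc v_1)}{4\Delta_1}(J-\Delta_0)\Big]
 \vc k_0\bar h\vs-\frac{35}8\frac{(\vc k_1\vc v_1)}{\Delta_1}(\vc k_0\vc k_1)(\vs\vc k_1)\,.
 \label{M}
\end{align}
By \eqref{gram},
\[
 \bar h\equiv\bar h_0=\frac{4\ve\ve-\frac12\vc j\vc j}J+\frac12\,\mathbb{I}\,,
\]
where $\mathbb I$ is the unit tensor. The omitted terms, and those of
$\Lambda(\ve\vc v_2)$, contain $\Delta_2$ or $\Delta_3$. They are one-center fields
that stay bounded at infinity, and they give convergent three-leg integrals.

The last line of \eqref{M} needs care because of its inverse Laplacians. Put
$y_m=(\vc k_0\vc k_m)(\vs\vc k_m)$. Up to terms containing $\Delta_0$,
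\[
 J\,\vc k_0\bar h_0\vs=A_1:=2y_2+2y_3-\tfrac32y_1\,.
\]
Define $A_2$ and $A_3$ cyclically. Under the sum we may relabel the legs $1,2,3$.
The coefficient of $(\vc k_1\vc v_1)/\Delta_1$ then becomes
\[
 A_2+A_3-\tfrac14A_1-\tfrac{35}8y_1=0\,.
\]
The only other term that is not of contact type arises when $\Delta_2$ cancels. The
part of $J\bar h$ linear in $\Delta_2$ is
$-\Delta_2[2(\ve\vc j+\vc j\ve)/J+{\perp}]$. It contributes
$(\vc k_2\vc v_2)[2(\vs\ve)-(\vs\vc j)-4\xi(\vs\vc j)/J]$. Collecting all terms, we
obtain
\begin{align}
 \mathcal M\equiv{}&\frac{4\xi}J\Big\{\xi\big[\tfrac34(\vs\vc v_0)-(\vs\vc v_1)\big]
 +(\vs\vc j)\big[(\ve\vc v_1)+4(\vc j\vc v_2)\big]
 -(\vs\ve)(\vc j\vc v_1)-2(\vs\vc k_3)(\vc k_2\vc v_2)\Big\}\nonumber\\
 &+J\big[\tfrac{17}4(\vs\vc v_1)-\tfrac3{32}(\vs\vc v_0)\big]-16\,\xi\,(\vs\vc v_2)
 +(\vs\ve)\big[2(\vc k_2\vc v_2)-2(\ve\vc v_1)-16(\vk\vc v_2)\big]\nonumber\\
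 &+(\vs\vc j)\big[\tfrac{35}8(\vc j\vc v_1)-\tfrac{33}4(\vk\vc v_1)+8(\ve\vc v_2)
 -\tfrac12(\vc k_2\vc v_2)\big].\label{Mred}
\end{align}
Every term in the last two lines contains a scalar or vector product of two
$\vc k_m$, and is given by \eqref{star}. The first line consists of derivatives of
$\xi^2I$ and $\xi\,\vc k_0\times\vc k_m\,I$, which are given by \eqref{axial} and
\eqref{masters}. The contact terms are given by \eqref{contact}. This evaluates
$H_{10}$ for four distinct objects. For three distinct objects one applies
\eqref{rule} to the same expression.

\paragraph{Two objects.}
Here we use the last part of Sect.~\ref{sec:reg}. Terms with three legs on one
object reduce to one-center Poisson integrals, and only those of
$\av{U^2B\cdot\Sigma}$ are nonzero. For the spin of object $1$ we find
$H_{10}=(\vc S_1\,\vc n_{12}\times\vc w)/r_{12}^4$. In the order in which they were
written, the five integrals in $H_{10}$ contribute
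\begin{align}
 \vc w={}&\tfrac94m_2^2\vc P_1-\tfrac34m_1m_2\vc P_2
 +\big[-\tfrac92m_2^2\vc P_1+\tfrac52m_1m_2\vc P_2\big]
 +\big[\tfrac{39}2m_2^2\vc P_1-\tfrac{45}2m_1m_2\vc P_2\big]\nonumber\\
 &+\big[\tfrac{63}8m_1m_2\vc P_1-\big(\tfrac{21}2m_1^2+\tfrac{63}4m_2^2\big)\vc P_2\big].
 \label{two}
\end{align}

\paragraph{Form of the Hamiltonian.}
No integral is left, and we have shown the following. \emph{For every $n$, the
Hamiltonian \eqref{H} is a finite sum of polynomials in the $\vc z_{ab}$ and
$\vc P_a$, linear in the spins, whose coefficients are rational in the distances.
Terms with four distinct objects may carry one factor $\Phi$. The only
position-dependent denominators are distances, perimeters $s_{abc}$, and
$\Theta$. There are no logarithms and no poles at $d=3$.} For three objects $\Phi$
drops out, because it vanishes when two points merge and its derivatives
\eqref{grad} are rational. The Hamiltonian holds for any compact objects, since
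only their masses and spins enter.

\section{Binary limit and boost invariance}\label{sec:check}

We first evaluate \eqref{H} for $n=2$ and $\vc P_1=-\vc P_2=\vc p$, using
\eqref{bubble} and \eqref{two}. Write $r=r_{12}$ and $p_r=(\vc n_{12}\vc p)$. We
list the coefficient of $(\vc S_1\,\vc n_{12}\times\vc p)$. At NLO it is
\[
 \frac1{r^2}\Big[-\frac{5m_2p^2}{8m_1^3}+\frac{3(p^2+p_r^2)}{4m_1^2}
 +\frac{7p^2+6p_r^2}{4m_1m_2}\Big]-\frac1{r^3}\Big[6m_1+13m_2+\frac{5m_2^2}{m_1}\Big],
\]
in agreement with \cite{DJS08}. At NNLO the coefficient of $r^{-2}$ is
\begin{gather*}
 \frac{7m_2p^4}{16m_1^5}-\frac{9(p^4+p^2p_r^2)}{16m_1^4}
 -\frac{11p^4+12p^2p_r^2}{16}\Big(\frac1{m_1^3m_2}+\frac1{m_1m_2^3}\Big)
 -\frac{p^4+6p^2p_r^2-15p_r^4}{16m_1^2m_2^2}\,,
\end{gather*}
exactly as in \cite{HS11}. The terms $27m_2^2p^2/(8m_1^3r^3)$ and
$75m_2^3/(8m_1r^4)$ from $H_1$, and $21m_1^2/(2r^4)$ from $H_{10}$, also agree.
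The remaining coefficients, multiplied by $16$, are as follows.

\begin{center}
\begin{tabular}{l|rr|rr|rr|rr}
 &\multicolumn{2}{c|}{$m_2/(m_1^2r^3)$}&\multicolumn{2}{c|}{$1/(m_1r^3)$}
 &\multicolumn{2}{c|}{$1/(m_2r^3)$}&\multicolumn{2}{c}{$1/r^4$}\\
 &$p^2$&$p_r^2$&$p^2$&$p_r^2$&$p^2$&$p_r^2$&$m_1m_2$&$m_2^2$\\\hline
 $H_1$&$-6$&0&$-120$&0&$-60$&0&10&110\\
 $H_2$&$-122$&52&$-46$&80&0&0&0&0\\
 $H_3$&0&0&3&$-15$&21&15&54&18\\
 $H_4$&0&0&$-24$&$-72$&$-24$&$-72$&0&0\\
 $H_5$&40&$-116$&40&$-100$&$-2$&10&$-24$&$-12$\\
 $H_6$&0&0&$-50$&$-186$&0&0&0&0\\
 $H_7$&0&0&$-168$&12&0&0&0&0\\
 $H_8$&0&0&$-72$&0&$-144$&0&180&0\\
 $H_9$&28&$-176$&80&$-484$&5&$-433$&$-80$&$-48$\\
 $H_{10}$&0&0&0&0&0&0&458&528\\\hline
 sum&$-60$&$-240$&$-357$&$-765$&$-204$&$-480$&598&596\\
 Ref.~\cite{HS11}&$-96$&$-96$&$-449$&$-397$&$-260$&$-256$&654&632\\
 difference&36&$-144$&92&$-368$&56&$-224$&$-56$&$-36$
\end{tabular}
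\end{center}
The difference is the Newtonian Poisson bracket
\[
 \{g,H_{\rm N}\}\,,\qquad
 g=\Big(\frac{9m_2}{4m_1}+\frac72\Big)\frac{p_r}{r^3}\,(\vc S_1\,\vc z_{12}\times\vc p)\,,
\]
because
$\{p_r/r^3,H_{\rm N}\}=(m_1^{-1}+m_2^{-1})(p^2-4p_r^2)/r^4-m_1m_2/r^5$. The two
Hamiltonians are thus canonically equivalent. Each of $H_1,\dots,H_{10}$ enters
this test, in which eight numbers are matched with two constants.

The reduced four-body operator can be checked separately. Give all objects the same
velocity $\vc v$ in \eqref{Mred} and symmetrize over the legs $1,2,3$. The
polynomial terms then cancel up to contact terms, and only
$-(\vs\vc v)\,\xi^2/J$ remains. This is the change of the static 2PN four-body
potential under the displacement $\vc S_a\times\vc v/(2m_a)$ of the canonical
position, as boost invariance requires.

Finally, \eqref{Phi}, \eqref{jgrad}, and \eqref{masters} show that the part of
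$\xi^2I$ containing $\Phi$ is $V\Phi/(r_{01}^3r_{23}^3)$. This agrees with the
angular term of the integral
$-4\pi(\vc k_0\vc k_2)(\vc k_1\vc k_3)I$ in Eq.~(12) of \cite{HSB}.

\end{document}
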